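# Absorbing towers and single generation for minimal C\*-dynamical systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the generator problem for crossed products of minimal topological dynamical systems. If a countable discrete group acts minimally on an infinite compact metrizable space, then the full and reduced crossed products are singly generated. The group need not be amenable, the action need not be free, and no Rokhlin or comparison property is assumed. The proof uses a tower whose remainder is moved into its base by construction. It extends to twisted crossed products with noncommutative coefficients and to a class of regular inclusions. Examples show that freeness cannot replace minimality, and that a simple C\*-algebra with a regular commutative subalgebra need not be finitely generated.

**Keywords:** generator problem, crossed product, minimal action, Rokhlin tower, regular inclusion.

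## 1. Introduction and preliminaries

### 1.1. Introduction

The purpose of this paper is to apply the tower method for crossed products to the generator problem. A C\*-algebra is *singly generated* if it is generated by one element, or equivalently by two self-adjoint elements. The question of which operator algebras have this property goes back to Kadison; see [TW] for its history. Popa proved that a separable $\mathrm{II}_1$ factor with a Cartan subalgebra is singly generated [Po]. This includes the factor of every free ergodic probability-preserving action of a countably infinite group.

For the C\*-algebra of a minimal action, the corresponding statement has been obtained under regularity assumptions. Thiel and Winter, extending work of Olsen and Zame [OZ], proved single generation for unital separable $\mathcal Z$-stable algebras [TW]. By [GL], this covers free minimal actions of infinite amenable groups on finite-dimensional spaces. However, even the crossed product of a minimal homeomorphism need not be $\mathcal Z$-stable [GK]. Beyond $\mathcal Z$-stability, Li, Niu and Ruzicka treated simple unital AH algebras with diagonal maps [LNR].

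The closest earlier work is that of Elliott, Li and Niu [ELN]. They treat free minimal actions of countably infinite amenable groups with the uniform Rokhlin property (URP) and Cuntz comparison of open sets (COS). Whether Rokhlin and comparison properties of this kind hold for all free minimal actions of amenable groups is an open question; see [GuL]. For nonamenable groups there are no Følner towers, and dynamical comparison can fail [BP].

Our starting point is the mechanism of Elliott, Li, Niu and Wang [ELNW, Sections 3.2 and 4.3]. There, towers turn a large part of a crossed product into matrix algebras over the hereditary subalgebras of their bases. Coefficient elements are diagonal in these coordinates, so a fixed obstruction carried by the coefficients becomes negligible as the height grows. A comparison hypothesis then disposes of the remainder.

The number of generators is an obstruction of this kind, since a diagonal matrix of any size can be read off from one column. We keep the matrix coordinates, but allow the levels to be partial copies of the base and impose no condition on the shape. In return, the remainder can be moved into the base explicitly.

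#### 1.1.1. Absorbing towers

Let $D=\mathrm C(X)$ be a unital commutative subalgebra of a separable unital C\*-algebra $B$. Let $G$ be a group of unitaries of $B$ normalizing $D$, so that $G$ acts on $X$. A *base* is a function $w\in D$ with $0\le w\le1$ such that finitely many $G$-translates of $\{w=1\}$ cover $X$.

**Definition 1** (Definition 2.1). An *absorbing tower* over $w$ consists of a function $\psi\in D$ with $0\le\psi\le1$, elements $p_1,\dots,p_n,q_1,\dots,q_n\in\overline{Bw}$, and real functions $\varphi_i,\kappa_i\in\mathrm C([0,1])$ such that
$$
\sum_i p_ip_i^*+\sum_i q_iq_i^*=1,\qquad \varphi_i(\psi)p_j=\delta_{ij}p_j,\qquad q_j\kappa_i(w)=\delta_{ij}q_j .
$$

The elements $p_ip_i^*$ are the levels. They are orthogonal, and the function $\psi$ distinguishes them. The elements $q_iq_i^*$ cover the remainder. They may overlap, but they are carried to orthogonal parts of the base, and $w$ distinguishes these parts.

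**Theorem 2** (Theorem 2.2). *Every base admits an absorbing tower.*

The construction cuts different translates of $w$ at different heights. This device comes from the covers used by Kolmogorov and Ostrand for the superposition theorem [Os].

#### 1.1.2. Single generation

An absorbing tower allows a function, or a suitable normalizer, to be recovered from two elements supported on the right in the base. The number two does not depend on the size of the base. Countably many such elements can therefore be placed in disjoint small sets and combined in one self-adjoint element, in the manner of [OZ]. Each tower also stores the function $\psi$ needed to read the next one.

The room required for this is expressed by the condition of having *enough markers* (Definition 1.1). It holds for every minimal action on an infinite space, and for every action of an infinite group with the marker property.

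**Theorem 3** (Theorem 3.3). *Let $B$ be a separable unital C\*-algebra and let $D=\mathrm C(X)$ be a regular unital subalgebra. Suppose that some group of unitary normalizers of $D$ acts on $X$ with enough markers. Then $B=\mathrm C^*(h+iy)$ for a positive invertible $h\in D$ and a self-adjoint $y\in B$.*

The principal consequence is the following.

**Theorem 4** (Corollary 3.4). *Let a countable discrete group $\Gamma$ act minimally on an infinite compact metrizable space $X$. Then $\mathrm C(X)\rtimes_{\max}\Gamma$ and $\mathrm C(X)\rtimes_r\Gamma$ are singly generated.*

There is no restriction on the stabilizers, the invariant measures, or the mean dimension. Corollary 3.4 also allows twisted actions on noncommutative algebras containing $\mathrm C(X)$ centrally. For simple algebras we obtain a C\*-algebraic counterpart of Popa's theorem.

**Theorem 5** (Corollary 3.5). *Let $B$ be a simple separable unital C\*-algebra with an infinite-dimensional unital commutative subalgebra $D=\mathrm C(X)$. Then $B$ is singly generated if either*

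1. *$B$ is generated by unitary normalizers of $D$; or*
2. *$D$ is regular and $X$ is totally disconnected.*

#### 1.1.3. Limits of the hypotheses

Some assumption on $X$ is needed: the group $\bigoplus_{\mathbb N}\mathbb Z$ acting on a point gives $\mathrm C(\mathbb T^{\mathbb N})$, which is not finitely generated. Section 4 gives two less immediate examples.

**Theorem 6** (Examples 4.2 and 4.3). *There is a free action of a countably infinite abelian group on a compact metrizable space whose crossed product is not finitely generated. There is also a simple unital AH algebra which has a regular unital commutative subalgebra and is not finitely generated.*

The second algebra is a Villadsen algebra of the second type, and the Euler class computation is Villadsen's [Vi]. We include the deduction to show the scope of Theorem 5 and claim no priority for it.

Our results concern the existence of a generator. We do not prove that generators are dense. We also obtain nothing for reduced group C\*-algebras, which correspond to the one-point space.

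### 1.2. Notation and preliminaries

Except in Section 4, $B$ is a separable unital C\*-algebra and $D=\mathrm C(X)$ is a commutative C\*-subalgebra containing $1_B$. Thus $X$ is compact and metrizable.

#### 1.2.1. Supports

Let $O\subseteq X$ be open. An element $a\in B$ is *left supported* in $O$ if $a\in\overline{\mathrm C_0(O)B}$, and *right supported* in $O$ if $a^*$ is left supported there. The elements with both properties form the hereditary subalgebra
$$
B_O=\overline{\mathrm C_0(O)B\,\mathrm C_0(O)},
$$
and $D\cap B_O=\mathrm C_0(O)$. If $aa^*\in\mathrm C_0(O)$, then $a$ is left supported in $O$.For $a$ left supported in $O$, we use the following two facts and their adjoint versions.

- If $f,f'\in D$ agree on $O$, then $fa=f'a$.
- If $\theta\in D_+$ and $\{\theta>0\}=O$, then $\theta(\theta+1/m)^{-1}a\to a$ as $m\to\infty$.

#### 1.2.2. Normalizers

An element $b\in B$ is a *normalizer* if $bDb^*\cup b^*Db\subseteq D$. The normalizers contain $D$ and are closed under products and adjoints. The subalgebra $D$ is *regular* if its normalizers span a dense subspace of $B$.

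A unitary normalizer $u$ acts on $X$ by the rule $(ufu^*)(u\cdot x)=f(x)$. In particular, $u\,\mathrm C_0(O)u^*=\mathrm C_0(u\cdot O)$. Throughout, $G$ denotes a group of unitary normalizers.

#### 1.2.3. Markers

For a group acting on $X$, call an open set *sweeping* if it meets every orbit. Finitely many translates of a sweeping open set cover $X$. Shrinking this cover and applying Urysohn's lemma shows that every $G$-sweeping open set contains the support of a base.

**Definition 1.1.** An action on $X$ has *enough markers* if the following hold.

- (M1) Every sweeping open set contains two disjoint sweeping open sets.
- (M2) There are a sweeping open set $U$ and group elements $s_0=1,s_1,s_2,t_1,\dots,t_6$ such that the eighteen sets $s_it_j\cdot U$ are pairwise disjoint.

Recall that an action of $\Gamma$ has the *marker property* if, for each finite $F\subseteq\Gamma$, there is a sweeping open set $U$ whose translates $g\cdot U$, $g\in F$, are pairwise disjoint.

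**Lemma 1.2.** *An action of a group $\Gamma$ on $X$ has enough markers if either*

1. *$X$ is infinite and the action is minimal; or*
2. *$\Gamma$ is infinite and the action has the marker property.*

*Proof.* In case (1), every nonempty open set is sweeping. There are no isolated points, since finitely many translates of such a point would cover $X$. This gives (M1), and shows that each orbit meets each nonempty open set in infinitely many points.

Using three points of an orbit, choose a nonempty open $V$ and $s_1,s_2$ such that $V,s_1\cdot V,s_2\cdot V$ are disjoint. Using six points of an orbit in $V$, choose a nonempty open $U$ and $t_1,\dots,t_6$ such that the sets $t_j\cdot U$ are disjoint subsets of $V$. This proves (M2).

In case (2), choose the $s_i$ and $t_j$ so that the eighteen products are distinct. The marker property gives (M2).

For (M1), let $O$ be sweeping. Choose a finite $K\subseteq\Gamma$ such that $Kx$ meets $O$ for every $x$, and choose $\gamma\notin K^{-1}K$. Let $U$ be a sweeping open set with disjoint $(K\cup K\gamma)$-translates. The open sets $O\cap KU$ and $O\cap K\gamma U$ are disjoint. Both meet the orbit of every point of $U$, so both are sweeping. ∎

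## 2. Absorbing towers

This section constructs the towers and shows how an element can be recovered from the two columns of a tower.

### 2.1. Definition and existence

**Definition 2.1.** Let $w$ be a base. An *absorbing tower* over $w$ consists of $\psi\in D$ with $0\le\psi\le1$, elements $p_1,\dots,p_n,q_1,\dots,q_n$ right supported in $\{w>0\}$, and real functions $\varphi_i,\kappa_i\in\mathrm C([0,1])$ satisfying
$$
\sum_{i=1}^n p_ip_i^*+\sum_{i=1}^n q_iq_i^*=1, \tag{2.1}
$$
$$
\varphi_i(\psi)p_j=\delta_{ij}p_j,\qquad q_j\kappa_i(w)=\delta_{ij}q_j\qquad(1\le i,j\le n). \tag{2.2}
$$
Its *columns* are $P=\sum_ip_i$ and $Q=\sum_iq_i$.

**Theorem 2.2.** *Every base $w$ admits an absorbing tower.*

*Proof.* Choose $u_1,\dots,u_n\in G$ such that, with $w_i=u_iwu_i^*$, the sets $\{w_i=1\}$ cover $X$. Choose pairwise disjoint nondegenerate closed intervals $J_1,\dots,J_n\subset(0,1)$. In the interior of $J_i$, choose an interval $[\alpha_i,\beta_i]$ with $\alpha_i<\beta_i$.

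Let $\rho_i\colon[0,1]\to[0,1]$ be continuous, zero on $[0,\alpha_i]$, and one on $[\beta_i,1]$. Put
$$
\psi=\sum_{i=1}^n2^{-i}\rho_i(w_i),\qquad N=\bigcup_{i=1}^n\{\alpha_i\le w_i\le\beta_i\}.
$$
The set $N$ is closed. For $x\notin N$, let $I(x)=\{i:w_i(x)>\beta_i\}$. This set is nonempty, it is locally constant on $X\setminus N$, and
$$
\psi(x)=\sum_{i\in I(x)}2^{-i}.
$$
Hence the sets
$$
V_i=\{x\in X\setminus N:\min I(x)=i\}
$$
form an open partition of $X\setminus N$, and $V_i\subseteq\{w_i>0\}$.

The image $\psi(V_i)$ is a finite subset of $[2^{-i},2^{-i+1})$, so these images are pairwise disjoint. Choose $\varphi_i$ equal to one on $\psi(V_i)$ and zero on $\psi(V_j)$ for $j\ne i$. Choose $\kappa_i$ equal to one on $J_i$ and zero on $J_j$ for $j\ne i$.

The open sets $N_i=\{w_i\in\operatorname{int}J_i\}$ cover $N$. A partition of unity gives nonnegative functions $\xi_i\in\mathrm C_0(V_i)$ and $\eta_i\in\mathrm C_0(N_i)$ with $\sum_i\xi_i^2+\sum_i\eta_i^2=1$. Set
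$$
p_i=\xi_iu_i,\qquad q_i=\eta_iu_i .
$$
Then (2.1) holds. Both $\xi_i$ and $\eta_i$ vanish outside $\{w_i>0\}$, so $p_i$ and $q_i$ are right supported in $\{w>0\}$. Finally,
$$
\varphi_i(\psi)p_j=\varphi_i(\psi)\xi_ju_j=\delta_{ij}p_j,\qquad
q_j\kappa_i(w)=\eta_j\kappa_i(w_j)u_j=\delta_{ij}q_j . \qquad∎
$$

**Remark 2.3.** Equation (2.2) gives $q_iq_j^*=0$ for $i\ne j$. Thus
$$
1-\sum_ip_ip_i^*=QQ^*,\qquad Q^*Q\in\overline{wBw}.
$$
The remainder is therefore Cuntz subequivalent to the base. This takes the place of the comparison hypothesis used to control the remainder in [ELNW].

### 2.2. Recovering elements from two columns

Fix an absorbing tower over $w$, an open set $W\subseteq X$, and a C\*-subalgebra $E\subseteq B$ containing $1_B$.

**Definition 2.4.** An element $a\in B$ is *recorded in $E$* by the tower if there are unitaries $t,t'\in B$ such that
$$
aPt\in E,\qquad aQ\kappa(w)t'\in E\quad(\kappa\in\mathrm C([0,1])).
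$$
A normalizer $b\in B_W$ is *off-diagonal* if there is a positive contraction $\chi\in\mathrm C_0(W)$ with $b\chi=b$ and $\chi b=0$. We call $\chi$ a *cutoff* for $b$.

**Lemma 2.5.**

1. *Suppose that $\psi e\in E$ for every $e\in E$ which is left supported in $W$. If $a\in\mathrm C_0(W)_+$ is recorded in $E$, then $a^2\in E$.*
2. *Suppose that $\mathrm C_0(W)\subseteq E$. If $b\in B_W$ is an off-diagonal normalizer with cutoff $\chi$, and $\chi+b$ is recorded in $E$, then $b\in E$.*

*Proof.* If $a$ is recorded, then taking $\kappa=\kappa_i$ gives
$$
aq_it'\in E,\qquad 1\le i\le n. \tag{2.3}
$$

For (1), the elements of $E$ left supported in $W$ form a closed subspace. It is invariant under left multiplication by $\psi$, and hence by $\varphi_i(\psi)$. It contains $aPt$. Since $a$ commutes with $\psi$,
$$
ap_it=\varphi_i(\psi)aPt\in E .
$$
By (2.1) and (2.3),
$$
a^2=\sum_i(ap_it)(ap_it)^*+\sum_i(aq_it')(aq_it')^*\in E .
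$$

For (2), put $a=\chi+b$. The elements $b^*b$, $bb^*$, $b\varphi_i(\psi)b^*$, $\chi$ and $\chi\varphi_i(\psi)$ all belong to $D\cap B_W=\mathrm C_0(W)\subseteq E$. Since $b^*\chi=0$ and $\chi b=0$, we obtain the following four elements of $E$:
$$
\begin{aligned}
b\varphi_i(\psi)b^*\cdot aPt&=b(b^*b)p_it, &\qquad \chi\varphi_i(\psi)\cdot aPt&=\chi^2p_it,\\
bb^*\cdot aq_it'&=b(b^*b)q_it', &\qquad \chi\cdot aq_it'&=\chi^2q_it'.
\end{aligned}
$$
In each row, multiply the first element by the adjoint of the second. Summing over both rows and all $i$, and using (2.1), gives $b(b^*b)\chi^2\in E$.

Now $\chi$ commutes with $b^*b$ and $b\chi=b$, so $b(b^*b)\in E$. Consequently
$$
b=\lim_{m\to\infty}b(b^*b)(b^*b+1/m)^{-1}\in E . \qquad∎
$$

## 3. Single generation

We first reduce the generation of $B_W$ to off-diagonal normalizers, and construct a function which separates countably many columns. These two lemmas are then combined with the towers of Section 2.

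### 3.1. Two preparatory lemmas

**Lemma 3.1.** *Suppose that $D$ is regular and that the open set $W$ meets every $G$-orbit in at least three points. Then $B_W$ is generated by a sequence of off-diagonal normalizers.*

*Proof.* By regularity, $B_W$ is the closed span of the elements $f'bf$, where $b$ is a normalizer and $f,f'\in\mathrm C_{\mathrm c}(W)_+$. Fix such an element and put $K=\operatorname{supp}f\cup\operatorname{supp}f'$.

For $(x,x')\in K\times K$, choose $u\in G$ with $u\cdot x\in W\setminus\{x,x'\}$. There are open neighbourhoods $S$ of $x$ and $R$ of $x'$ such that
$$
\overline S\cup\overline R\cup u\cdot\overline S\subseteq W,\qquad
(u\cdot\overline S)\cap(\overline S\cup\overline R)=\varnothing .
$$
The sets $S\times R$ cover $K\times K$. Use a Lebesgue number for this cover to write $f$ and $f'$ as finite sums of positive functions with small supports. We may thus assume that $\operatorname{supp}f\subseteq S$ and $\operatorname{supp}f'\subseteq R$ for one such triple $(u,S,R)$. Then
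$$
f'bf=(f'bf^{1/2}u^*)(uf^{1/2}).
$$
The first factor is left supported in $R$ and right supported in $u\cdot S$. The second is left supported in $u\cdot S$ and right supported in $S$. Both are normalizers in $B_W$, and Urysohn's lemma provides a cutoff for each.

Thus the off-diagonal normalizers generate $B_W$. By separability, a sequence of them does so. ∎

**Lemma 3.2.** *Let $\omega_1,\omega_2,\ldots\in D$ be positive contractions whose supports lie in pairwise disjoint open sets. There is $\lambda\in D$ with $4\le\lambda\le5$ and the following property. For every $m$ and every $\kappa\in\mathrm C([0,1])$, there is $F\in\mathrm C(\mathbb R)$ such that*
$$
F(\lambda)=\kappa(\omega_m)\ \text{ on }\operatorname{supp}\omega_m,\qquad
F(\lambda)=0\ \text{ on }\operatorname{supp}\omega_{m'}\quad(m'\ne m).
$$

*Proof.* Choose positive contractions $\pi_m\in D$ with pairwise disjoint supports such that $\pi_m=1$ on $\operatorname{supp}\omega_m$. Put
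$$
\lambda=4+\sum_{m\ge1}4^{-m}(\pi_m+\omega_m).
$$
On $\operatorname{supp}\omega_m$ we have $\lambda=4+4^{-m}(1+\omega_m)$. These values lie in
$$
I_m=[4+4^{-m},\,4+2\cdot4^{-m}],
$$
and $I_m$ has positive distance from $\bigcup_{m'\ne m}I_{m'}$. Choose $F$ to vanish on this union and to satisfy $F(4+4^{-m}(1+s))=\kappa(s)$ for $s\in[0,1]$. ∎

### 3.2. The generator

**Theorem 3.3.** *Let $D=\mathrm C(X)$ be a regular unital subalgebra of a separable unital C\*-algebra $B$. Suppose that a group $G$ of unitary normalizers acts on $X$ with enough markers. Then there are a positive invertible $h\in D$ and a self-adjoint $y\in B$ such that*
$$
B=\mathrm C^*(h,y)=\mathrm C^*(h+iy).
$$

*Proof.* *(1) The regions.* Take $U,s_i,t_j$ from (M2). Replace $U$ by $\{w>0\}$, where $w$ is a base with support in $U$. We may then assume that the compact sets $s_it_j\cdot\overline U$ are pairwise disjoint.

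Choose a positive contraction $\zeta\in D$, equal to one on $\bigcup_jt_j\cdot\overline U$, such that
$$
\zeta_0=\zeta,\qquad\zeta_1=s_1\zeta s_1^*,\qquad\zeta_2=s_2\zeta s_2^*
$$
have pairwise disjoint supports. Put
$$
W=\{\zeta_0<3/4\}\cap\{\zeta_1<1/4\},
$$
and fix $\theta\in D_+$ with $\{\theta>0\}=W$.

The set $W$ contains $\operatorname{supp}\zeta_2$, and hence the six disjoint sweeping sets $s_2t_j\cdot U$. By Lemma 3.1, $B_W$ is generated by off-diagonal normalizers $b_1,b_2,\dots$, with cutoffs $\chi_1,\chi_2,\dots$. Fix also a dense sequence $(f_k)$ in $D_+$ with $f_1=1$.

*(2) The columns.* Repeated use of (M1) gives pairwise disjoint sweeping open sets $U_1,U_2,\ldots\subseteq U$. For each $k$, choose a base $w_k$ with support in $U_k$. By Theorem 2.2, choose an absorbing tower over $w_k$, with function $\psi_k$ and columns $P_k,Q_k$.

The $k$th tower will record the three elements
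$$
a_{k,1}=(\theta f_k)^{1/2},\qquad a_{k,2}=(\theta\psi_{k+1})^{1/2},\qquad a_{k,3}=\chi_k+b_k .
$$
For $l=1,2,3$, define
$$
c_{k,l}=a_{k,l}P_kt_l^*,\qquad c_{k,l+3}=a_{k,l}Q_kt_{l+3}^* .
$$
For $1\le j\le6$, put $\omega_{k,j}=t_jw_kt_j^*$. Then $c_{k,j}$ is left supported in $W$ and right supported in $\{\omega_{k,j}>0\}$.

The supports of the $\omega_{k,j}$ lie in the pairwise disjoint open sets $t_j\cdot U_k\subseteq\{\zeta_0=1\}$. Let $\lambda$ be given by Lemma 3.2 for this countable family. Choose $\varepsilon_{k,j}>0$ such that
$$
c=\sum_{k,j}\varepsilon_{k,j}c_{k,j}
$$
converges absolutely.

*(3) The two self-adjoint elements.* The functions
$$
\sigma_0=(4\zeta_0-3)_+,\qquad\sigma_1=\min\{1,(4\zeta_1-1)_+\}
$$
are positive contractions with disjoint supports. Set
$$
h=(1-\sigma_0-\sigma_1)(2+\psi_1)+\sigma_0\lambda+\sigma_1 .
$$
Then $1\le h\le5$, and
$$
\begin{aligned}
h&=2+\psi_1\in[2,3]&&\text{on }W, &\qquad h&=\lambda\in[4,5]&&\text{on }\{\zeta_0=1\},\\
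h&=1&&\text{on }\{\zeta_1\ge1/2\}, &\qquad h&\le3&&\text{on }\{\zeta_1>0\}.
\end{aligned}\tag{3.1}
$$

Define
$$
v=s_1(\zeta-1/2)_+,\qquad v'=s_2\zeta s_1^* .
$$
The element $v$ is left supported in $\{\zeta_1>1/2\}$ and right supported in $\{\zeta_0>1/2\}$. The element $v'$ is left supported in $\{\zeta_2>0\}\subseteq W$ and right supported in $\{\zeta_1>0\}$. Finally, put
$$
r=v+v^*+v'+v'^*,\qquad y=c+c^*+r,\qquad E=\mathrm C^*(h,y).
$$
Since $h$ is invertible, $1\in E$. We show that $E=B$.

*(4) Recovering the columns.* Choose continuous functions $F_1,F_2$ such that $F_1(1)=0$ and $F_1=1$ on $[2,3]$, while $F_2=0$ on $[1,3]$ and $F_2=1$ on $[4,5]$.

Each of $c^*,v^*,v',v'^*$ is right supported in a set on which $h\le3$, so it is annihilated by $F_2(h)$ on the right. By (3.1), also $F_1(h)v=0$ and $F_1(h)cF_2(h)=c$. Therefore
$$
c=F_1(h)\,y\,F_2(h)\in E,\qquad r=y-c-c^*\in E .
$$

Fix $k$, $j$ and $\kappa\in\mathrm C([0,1])$, and take the corresponding $F$ from Lemma 3.2. Since $h=\lambda$ on $\{\zeta_0=1\}$,
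$$
cF(h)=\varepsilon_{k,j}\,c_{k,j}\,\kappa(\omega_{k,j}).
$$
Taking $\kappa=1$ for $j\le3$, and arbitrary $\kappa$ for $j\geq 4$, we obtain
$$
a_{k,l}P_kt_l^*\in E,\qquad a_{k,l}Q_k\kappa(w_k)t_{l+3}^*\in E .
$$
Thus each $a_{k,l}$ is recorded in $E$ by the $k$th tower.

*(5) Recovering $B_W$.* Let $E_W$ be the set of elements of $E$ left supported in $W$. We prove by induction that
$$
\psi_kE_W\subseteq E\qquad(k\ge1). \tag{3.2}
$$
For $k=1$, (3.1) gives $\psi_1e=(h-2)e\in E$ for $e\in E_W$.

Suppose that (3.2) holds for $1,\dots,k$. Lemma 2.5(1), applied to the $k$th tower, gives
$$
\theta f_k\in E,\qquad\theta\psi_{k+1}\in E. \tag{3.3}
$$
The case $k=1$ shows that $\theta\in E$. Hence, for $e\in E_W$,
$$
\psi_{k+1}e=\lim_{m\to\infty}(\theta\psi_{k+1})(\theta+1/m)^{-1}e\in E .
$$
This completes the induction, so (3.3) holds for all $k$.

The functions $\theta f_k$ span a dense subspace of $\mathrm C_0(W)$, so $\mathrm C_0(W)\subseteq E$. Lemma 2.5(2) now gives $b_k\in E$ for every $k$. Hence $B_W\subseteq E$.

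*(6) Recovering $B$.* We have $\zeta_2\in\mathrm C_0(W)\subseteq E$. Since the supports of the $\zeta_i$ are disjoint,
$$
e_1:=\zeta_2r=s_2\zeta^2s_1^*\in E .
$$
For the same reason,
$$
e_1r=e_1v+e_1v'^*=s_2\zeta^2(\zeta-1/2)_++\zeta_2^3 .
$$
Thus $e_0:=s_2\zeta^2(\zeta-1/2)_+$ belongs to $E$. Put $e_2=\theta$. The elements $e_0,e_1,e_2\in E$ are all left supported in $W$, and
$$
d:=\sum_{i=0}^2e_i^*e_i=\zeta_0^4(\zeta_0-1/2)_+^2+\zeta_1^4+\theta^2 .
$$
At a point outside $W$, either $\zeta_0\ge3/4$ or $\zeta_1\ge1/4$. Hence $d$ is strictly positive on $X$, and so is invertible in $E$.

For any $a\in B$, the elements $e_iae_j^*$ lie in $B_W\subseteq E$. Therefore
$$
dad=\sum_{i,j}e_i^*(e_iae_j^*)e_j\in E,
$$
and $a\in E$. ∎

### 3.3. Crossed products and simple algebras

**Corollary 3.4.** *Let $A$ be a separable unital C\*-algebra with an action, possibly twisted by a unitary $2$-cocycle, of a countable discrete group $\Gamma$. Suppose that the centre of $A$ contains an invariant unital subalgebra $\mathrm C(X)$ such that either*

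1. *$X$ is infinite and $\Gamma$ acts minimally on $X$; or*
2. *$\Gamma$ is infinite and its action on $X$ has the marker property.*

*Then the full crossed product and all its quotients, including the reduced crossed product, are singly generated.*

*Proof.* Let $B$ be the full crossed product. It is separable and unital. Let $G$ be the group generated by the unitaries of $A$ and the canonical unitaries $u_g$.

The unitaries of $A$ commute with $\mathrm C(X)$, and the $u_g$ implement the action on $X$. Thus $G$ consists of normalizers of $\mathrm C(X)$ and induces the same homeomorphisms as $\Gamma$. Its span is dense in $B$, so $\mathrm C(X)$ is regular. Lemma 1.2 and Theorem 3.3 show that $B$ is singly generated. The image of a generator generates any quotient. ∎

Theorem 4 is the case $A=\mathrm C(X)$ of (1).

For the next corollary, recall that a normalizer $b$ determines a homeomorphism $\beta\colon\{b^*b>0\}\to\{bb^*>0\}$ with
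$$
(bfb^*)(\beta(x))=f(x)(b^*b)(x),\qquad f\in D; \tag{3.4}
$$
see [Ku, Section 1]. The function $bfb^*$ vanishes outside $\{bb^*>0\}$.

**Corollary 3.5.** *Suppose that $B$ is simple and $X$ is infinite. Then $B$ is singly generated if either*

1. *$B$ is generated by unitary normalizers of $D$; or*
2. *$D$ is regular and $X$ is totally disconnected.*

*Proof.* In both cases $D$ is regular. Let $G$ be the group of all unitary normalizers. By Lemma 1.2 and Theorem 3.3, it suffices to show that $G$ acts minimally. Let $O$ be a nonempty $G$-invariant open set. We claim that
$$
b\,\mathrm C_0(O)b^*\subseteq\mathrm C_0(O) \tag{3.5}
$$
for all $b$ in a set with dense span in $B$.

In case (1), take this set to be $G$. In case (2), take all normalizers. By (3.4), we must show that $\beta(x)\in O$ whenever $x\in O$ and $(b^*b)(x)>0$. This is clear if $\beta(x)=x$.

Otherwise choose a compact open neighbourhood $S\subseteq\{b^*b>0\}$ of $x$ with $S\cap\beta(S)=\varnothing$. The normalizer $z=b(b^*b)^{-1/2}1_S$ satisfies $z^*z=1_S$ and $zz^*=1_{\beta(S)}$. Hence
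$$
u=z+z^*+1-1_S-1_{\beta(S)}
$$
is a unitary normalizer with $u\cdot x=\beta(x)$. Thus $\beta(x)\in O$, which proves (3.5).

By (3.5), $bf$ is left supported in $O$ for every $f\in\mathrm C_0(O)$ and every $b$ in the spanning set. Therefore $\overline{\mathrm C_0(O)B}$ is a nonzero two-sided ideal. By simplicity it contains $1$, which forces $O=X$. ∎

**Remark 3.6.** Let $\Lambda$ be a countable group with an abelian normal subgroup $N$. By Corollary 3.5(1), every simple quotient of $\mathrm C^*(\Lambda)$ in which $N$ generates an infinite-dimensional subalgebra is singly generated.

## 4. Examples

This section proves Theorem 6. In both examples, a characteristic class forces any finite set of elements to generate a subalgebra with a finite-dimensional representation. We use the standard fact that a vector bundle with nonzero Euler class, or nonzero top Stiefel–Whitney class, has no nowhere vanishing section [MS].

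### 4.1. Passage to the limit

**Lemma 4.1.** *Let $A$ be the closure of an increasing sequence of C\*-subalgebras $A_L$ containing $1_A$, and let $d,r\in\mathbb N$. Suppose that, for all large $L$ and all self-adjoint $b_1,\dots,b_d\in A_L$, the algebra $\mathrm C^*(1,b_1,\dots,b_d)$ has a unital representation on $\mathbb C^r$. Then the same holds for all self-adjoint $a_1,\dots,a_d\in A$.*

*Proof.* Choose self-adjoint $b_{j,L}\in A_L$ with $b_{j,L}\to a_j$. By Arveson's extension theorem, the representations in the hypothesis extend to unital completely positive maps $\Phi_L\colon A\to\mathrm M_r$.

Let $\Phi$ be a pointwise cluster point of $(\Phi_L)$. Since $\Phi_L(b_{j,L}^2)=\Phi_L(b_{j,L})^2$, we have $\Phi(a_j^2)=\Phi(a_j)^2$. Thus each $a_j$ lies in the multiplicative domain of $\Phi$, and $\Phi$ restricts to a unital representation of $\mathrm C^*(1,a_1,\dots,a_d)$. See [Pa] for these facts about completely positive maps. ∎

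### 4.2. A free action

**Example 4.2.** Let $\Gamma=\bigoplus_{n\ge1}\mathbb Z/2\mathbb Z$ act on $X=\prod_{n\ge1}S^{8^n}$, with the $n$th generator acting antipodally on the $n$th sphere. The action is free, and $A=\mathrm C(X)\rtimes\Gamma$ is not finitely generated.

*Proof.* A nonzero finite-dimensional representation of $A$ would give a finite orbit in $X$, so there is none. Let $A_L$ be the crossed product formed from the first $L$ spheres and generators. These algebras increase and have dense union.

Fix $d$, choose $l\geq 1$ with $r:=2^l\ge d$, and let $L>l$. It suffices to verify the hypothesis of Lemma 4.1. Put
$$
Y=\prod_{l<n\le L}S^{8^n},\qquad H=(\mathbb Z/2\mathbb Z)^{L-l},
$$
so that $A_L=A_l\otimes(\mathrm C(Y)\rtimes H)$.

Fix a regular representation of $A_l$ on $\mathbb C^r$. Tensoring it with the regular representation at $z\in Y$ gives a representation $\pi_z$ of $A_L$ on
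$$
\mathbb C^r\otimes\ell^2(H)=\bigoplus_{\chi\in\widehat H}\mathbb C^r\otimes\mathbb C\chi .
$$
For $t\in H$, the representation $\pi_{tz}$ is the conjugate of $\pi_z$ by translation by $t$ on $\ell^2(H)$. Hence the block $b_\chi(z)\in\mathrm M_r$ of $\pi_z(b)$ from the trivial character to $\chi$ satisfies $b_\chi(tz)=\chi(t)b_\chi(z)$.

For self-adjoint $b_1,\dots,b_d\in A_L$, the blocks with $\chi\ne1$ therefore define a section of a real vector bundle over
$$
Y/H=\prod_{l<n\le L}\mathbb{RP}^{8^n}.
$$
The bundle consists of $2dr^2$ copies of the real line bundle associated with each nontrivial character. Its top Stiefel–Whitney class is
$$
\Big(\prod_{\ell\ne0}\ell\Big)^{2dr^2}\in\mathbb F_2[x_{l+1},\dots,x_L]/(x_n^{8^n+1}:l<n\le L),
$$
where $\ell$ ranges over the nonzero linear forms.

Order the monomials lexicographically, with $x_L>\dots>x_{l+1}$. Exactly $2^{n-l-1}$ linear forms have leading term $x_n$. Thus the leading monomial of this polynomial is $\prod_nx_n^{d2^{n+l}}$. Since $d2^{n+l}\le2^{n+2l}\le8^n$, the class is nonzero.

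The section therefore vanishes at the image of some $z\in Y$. At this point, the $r$-dimensional summand for the trivial character reduces every $\pi_z(b_j)$, as required. ∎

### 4.3. A Villadsen algebra

**Example 4.3.** There is a simple separable unital AH algebra which contains an infinite-dimensional regular unital commutative subalgebra and is not finitely generated.

*Proof.* We follow the construction of [Vi]. Let $X_L=\prod_{n\le L}\mathbb{CP}^{8^n}$, with $X_0$ a point, and let $\xi_n$ be the tautological line bundle of the $n$th factor. Put
$$
V_L=\mathbb C\oplus\bigoplus_{n=1}^L\xi_n^{\oplus2^{n-1}},
$$
a bundle of rank $2^L$ over $X_L$. Let $A_L$ be the algebra of sections of $\operatorname{End}(V_L)$.

Choose $z_L\in X_L$ so that, for each $l$, the projections of the points $z_L$, $L\ge l$, are dense in $X_l$. Identify the fibre of $V_L$ at $z_L$ with $\mathbb C^{2^L}$, respecting the decomposition into lines. With $\operatorname{pr}\colon X_{L+1}\to X_L$ the projection, define unital injective maps
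$$
A_L\to A_{L+1},\qquad a\mapsto\operatorname{pr}^*a\oplus\big(a(z_L)\otimes1_{\xi_{L+1}}\big),
$$
and let $A$ be the inductive limit.

A nonzero element of $A_l$ has nonzero value at $z_L$ at some stage $L\ge l$. Its image in $A_{L+1}$ is then nowhere zero, and hence full. Thus $A$ is simple. Being infinite-dimensional, it has no nonzero finite-dimensional representation.

The connecting maps preserve diagonal matrices with respect to the line decompositions. Let $D$ be the limit of the diagonal subalgebras. The maps also preserve the matrices with at most one nonzero entry in each row and column. Such matrices normalize the diagonal and span $A_L$, so $D$ is regular.

Fix $d$, choose $l$ with $r:=2^l\ge d$, and let $L>l$. Fix a point of $X_l$, and restrict $V_L$ to the corresponding copy of $Y=\prod_{l<n\le L}\mathbb{CP}^{8^n}$. There
$$
V_L=\mathbb C^r\oplus V',\qquad V'=\bigoplus_{l<n\le L}\xi_n^{\oplus2^{n-1}} .
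$$
For self-adjoint $b_1,\dots,b_d\in A_L$, the blocks from $\mathbb C^r$ to $V'$ form a section of $(V')^{\oplus dr}$. The Euler class of this bundle is
$$
\prod_{l<n\le L}c_1(\xi_n)^{dr2^{n-1}},
$$
which is nonzero because $dr2^{n-1}\le8^n$.

At a zero of the section, $\mathbb C^r$ reduces every $b_j$. Lemma 4.1 shows that $A$ is not generated by $d$ self-adjoint elements. Since $d$ was arbitrary, $A$ is not finitely generated. ∎

## References

[BP] P. Boldrini and A. Prasad, *Topologically free minimal actions without dynamical comparison*, arXiv:2607.01896.

[ELN] G. A. Elliott, C. G. Li and Z. Niu, *Single generation of transformation group algebras*, arXiv:2610.21037.

[ELNW] G. A. Elliott, C. G. Li, Z. Niu and Q. Wang, *Weak tracial approximation and weak Rokhlin property for C\*-dynamical systems*, arXiv:2610.37558.

[GK] J. Giol and D. Kerr, *Subshifts and perforation*, J. Reine Angew. Math. **639** (2010), 107–119.

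[GL] E. Glasner and C. Liu, *Comparison and almost finiteness for actions of amenable groups*, arXiv:2609.23702.

[GuL] Y. Gutman and C. Liu, *Generic sharp shift embedding for amenable group actions with the uniform Rokhlin property and comparison*, arXiv:2609.31735.

[Ku] A. Kumjian, *On C\*-diagonals*, Canad. J. Math. **38** (1986), 969–1008.

[LNR] C. G. Li, Z. Niu and V. M. Ruzicka, *Villadsen algebras are singly generated*, preprint.

[MS] J. W. Milnor and J. D. Stasheff, *Characteristic Classes*, Annals of Mathematics Studies 76, Princeton University Press, 1974.

[OZ] C. L. Olsen and W. R. Zame, *Some C\*-algebras with a single generator*, Trans. Amer. Math. Soc. **215** (1976), 205–217.

[Os] P. A. Ostrand, *Dimension of metric spaces and Hilbert's problem 13*, Bull. Amer. Math. Soc. **71** (1965), 619–622.

[Pa] V. Paulsen, *Completely Bounded Maps and Operator Algebras*, Cambridge University Press, 2002.

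[Po] S. Popa, *Notes on Cartan subalgebras in type $\mathrm{II}_1$ factors*, Math. Scand. **57** (1985), 171–188.

[TW] H. Thiel and W. Winter, *The generator problem for $\mathcal Z$-stable C\*-algebras*, Trans. Amer. Math. Soc. **366** (2014), 2327–2343.

[Vi] J. Villadsen, *On the stable rank of simple C\*-algebras*, J. Amer. Math. Soc. **12** (1999), 1091–1102.
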